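# Semisimplicity of $KL_k$ for affine Lie superalgebras: a general criterion and the classification in type I

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every basic Lie superalgebra and every non-critical level, we prove that the category $KL_k$ of the simple affine vertex superalgebra is semisimple if and only if $KL_k^{fin}$ is. Both conditions are equivalent to the absence of extensions of the vacuum module. We then determine all non-critical levels at which $KL_k$ is semisimple for $sl(m|n)$, $psl(n|n)$ and $osp(2|2n)$. The case $sl(2|1)$ was conjectured by Adamović, Möseneder Frajria and Papi.

## 1. Introduction

Let $\mathfrak g$ be a basic Lie superalgebra, possibly a simple Lie algebra, with Cartan subalgebra $\mathfrak h$ and invariant form $(\cdot|\cdot)$. The Casimir element $\Omega$ acts on $\mathfrak g$ by $2h^\vee$. Throughout,
$$\kappa=k+h^\vee\neq0 .$$
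Let $V^k$ be the universal affine vertex superalgebra and $V=V^k/I$ its simple quotient.

As in [AMP], $KL_k$ consists of the weak $V$-modules that are locally finite over $\mathfrak g$ and are sums of generalized $L_0$-eigenspaces with eigenvalues bounded below. The subcategory $KL_k^{fin}$ consists of those on which $\mathfrak h$ and $L_0$ act semisimply.

### Previous results

Extending [AKMPP], the paper [AMP] proves that $KL_k^{fin}$ is semisimple if all its highest weight modules are irreducible. It verifies this at many collapsing levels, and when $k\notin\mathbb Z_{\ge0}$ and the minimal $W$-algebra is rational. The authors expect that semisimplicity of $KL_k^{fin}$ always implies $KL_k=KL_k^{fin}$, and prove this under additional hypotheses. They also show that $KL_k$ is not semisimple for $sl(m|1)$ and $k\in\mathbb Z_{>0}$, and conjecture the list of semisimple levels for $sl(2|1)$.

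Other semisimplicity results cover:

- admissible levels for Lie algebras [Ar] and for $osp(1|2n)$ [GS2];
- level $-1$ for $sl(m|n)$ [CY] and for $sp(2n)$ [Sp];
- certain conformal levels [AALY];
- boundary admissible levels, where Gorelik and Kac [GK2] prove complete reducibility in category $\mathcal O$, and Li and Wang [LW] treat ordinary and finite length generalized modules.

### New results

**Theorem A.** *For every $\mathfrak g$ and every non-critical $k$, the following are equivalent.*

1. *$KL_k$ is semisimple.*
2. *$KL_k^{fin}$ is semisimple.*
3. *Every exact sequence $0\to L\to W\to V\to0$ in $KL_k$ with $L$ simple splits.*

*In that case $KL_k=KL_k^{fin}$, and its finitely generated objects form a rigid braided tensor category.*

This proves the expectation of [AMP]. All their semisimplicity theorems for $KL_k^{fin}$ at non-critical levels therefore hold for $KL_k$.

**Corollary B.** *Let $\mathfrak g$ be a simple Lie algebra or $osp(1|2n)$, with long roots of square length $2$. Then $KL_k$ is semisimple for every $\kappa\notin\mathbb Q_{\le0}$, admissible or not.*

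In type I we normalize the form as follows. For $sl(m|n)$ and $psl(n|n)$ we use the supertrace, so $h^\vee=m-n$. Exchanging $m$ and $n$ changes the signs of $k$ and $\kappa$. For $osp(2|2n)$ the long roots of $sp(2n)$ have square length $4$, so $h^\vee=2n$ and our level is twice that of [AMP].

**Theorem C.** *Let $\mathfrak g$ be of type I. Then $KL_k$ is semisimple if and only if $\kappa=p/q$, with coprime integers $p\ne0$ and $q\ge1$, and $p$ lies in the following range.*

| $\mathfrak g$ | range of $p$ |
|---|---|
| $sl(m\vert 1)$ with $m\ge2$, or $osp(2\vert 2n)$ | $1\le p\le h^\vee$ |
| $sl(m\vert n)$ with $m>n\ge2$, or $psl(n\vert n)$ with $n\ge2$ | $-1\le p\le h^\vee+1$ |

Boundary admissible levels have $p=h^\vee$. Outside that family, and apart from $sl(2|1)\cong osp(2|2)$, the results above give only finitely many semisimple levels for each $\mathfrak g$ of type I.

For $sl(2|1)$, Theorem C gives exactly the levels $k=-1+1/q$. This proves [AMP, Conjecture 10.4] at all non-critical levels, once the trivial level $k=0$ (where $V=\mathbb C$) is added to the list there. For $psl(n|n)$ it gives exactly $k=\pm1/q$. We do not classify the semisimple levels in type II.

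### Two quoted theorems

For a module $N$ over a vertex operator algebra $A$, let $C_1(N)$ be the span of the vectors $a_{(-1)}w$ with $a\in A$ of positive weight and $w\in N$.

**Theorem H** (Huang [H]). *The grading-restricted generalized $A$-modules with $\dim N/C_1(N)<\infty$ form a vertex tensor category, and hence a braided monoidal category. Its product $\boxtimes$ represents logarithmic intertwining operators.*

**Theorem EP** (Etingof–Penneys [EP, Theorem 1.1]). *Consider an additive, idempotent complete, $\mathbb C$-linear braided category with finite-dimensional Hom spaces and $\operatorname{End}(\mathbf 1)=\mathbb C$. Let $X$ be indecomposable. If $\mathbf 1$ is a summand of some $Y\otimes X$, and $\dim\operatorname{End}(X^{\otimes n})<n!$ for some $n$, then $X$ is rigid.*

Theorem EP is used in [LW] to deduce rigidity from semisimplicity. In [Haa] it is combined with projectivity of the unit to prove semisimplicity for a $C_2$-cofinite algebra. We use this second mechanism in a setting where modules are not known to have finite length.

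The "only if" part of Theorem C, which includes the open half of the conjecture of [AMP], uses neither of these two theorems.

## 2. Proof of Theorem A

Modules are $\mathbb Z/2$-graded and morphisms are even. Let $\hat{\mathfrak g}_+$ and $\hat{\mathfrak g}_-$ be spanned by the modes $a(l)$ with $l>0$ and $l<0$, and put $\hat{\mathfrak g}_{\ge0}=\mathfrak g\oplus\hat{\mathfrak g}_+$. Write $M_{[c]}$ for a generalized $L_0$-eigenspace.

Morphisms from $V$ to a $V$-module $M$ correspond to even vectors killed by $\hat{\mathfrak g}_{\ge0}$. By the Sugawara formula, $L_0$ acts on $M/\hat{\mathfrak g}_-M$ as $\Omega/2\kappa$. Let $L(\nu)$ be the simple level $k$ module whose top has highest weight $\nu$. Its lowest conformal weight is $\Omega(\nu)/2\kappa$, where $\Omega(\nu)=(\nu,\nu+2\rho)$.

**Lemma 2.1.** *Let $0\to L(\nu)\to W\to V\to0$ be a non-split sequence in $KL_k$. Then $\nu\neq0$, $\nu$ is in the root lattice, $\Omega(\nu)/2\kappa\in\mathbb Z_{\le0}$, and $W\in KL_k^{fin}$.*

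*Proof.* Suppose $\nu=0$ or $\Omega(\nu)/2\kappa\notin\mathbb Z_{\le0}$. Then $W_{[-l]}=0$ for all integers $l\ge1$, and the $\mathfrak g$-module $W_{[0]}$ has only trivial composition factors. As $\mathfrak g=[\mathfrak g,\mathfrak g]$, it acts trivially on $W_{[0]}$. So a lift of the vacuum vector $\mathbf 1$ splits the sequence.

Decomposing $W$ by cosets of the root lattice shows that $\nu$ lies in that lattice. Finally, the nilpotent parts of $L_0$ and of the elements of $\mathfrak h$ are endomorphisms of $W$. They factor through maps $V\to L(\nu)$, so they vanish. ∎

This proves (2)⇒(3), and (1)⇒(2) is clear. It also reduces Corollary B to Theorem A, since there $\Omega(\nu)\in\mathbb Q_{>0}$ for every nonzero dominant $\nu$.

For (3)⇒(1) we may assume $k\ne0$, since otherwise $V=\mathbb C$. Let $\mathcal K$ be the category of finitely generated objects of $KL_k$. Each $M\in\mathcal K$ equals $U(\hat{\mathfrak g}_-)P$ for a finite-dimensional, graded, $\hat{\mathfrak g}_{\ge0}$-stable subspace $P$. Thus $M$ is grading-restricted, and Hom spaces in $\mathcal K$ are finite-dimensional.

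Theorem H concerns purely even algebras, so we apply it to $A=V_{\bar0}$. Let $\mathcal C$ be the resulting braided category. From now on $C_1$ is taken over $A$.

**Lemma 2.2.** *Every $M\in\mathcal K$ belongs to $\mathcal C$.*

*Proof.* Let $\varphi$ be a functional supported on $M_{[c]}$ and killing $C_1(M)$. We show that $\varphi=0$ when $\operatorname{Re}c$ is large.

For homogeneous $w\in P$ and $a_i\in\mathfrak g$, put
$$G_r=\varphi\big(a_1(\zeta_1)\cdots a_r(\zeta_r)w\big).$$
This is a supersymmetric rational function, homogeneous of degree $c-\operatorname{wt}w-r$. Its poles have order at most $2$ along $\zeta_i=\zeta_j$. Along $\zeta_i=0$ they have order at most $R$, where $R$ depends only on $P$.

For $a\in A$ of positive weight, $\varphi\circ Y(a,\zeta)$ involves only negative powers of $\zeta$. Hence $G_r\to0$ as $\zeta_i\to\infty$ if $a_i$ is even. If $a_1,a_2$ are odd, their operator product expansion has coefficients in $A$, so
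$$\lim_{t\to\infty}G_r(\zeta_1+t,\zeta_2+t,\zeta_3,\dots)=\frac{k(a_1|a_2)}{(\zeta_1-\zeta_2)^2}\,G_{r-2}(\zeta_3,\dots).\tag{2.1}$$

Take $a_1,a_2,a_3$ odd. By (2.1), the polynomial $G_3\prod_i\zeta_i^R\prod_{i<j}(\zeta_i-\zeta_j)^2$ has degree at most $2R+4$ in each of the directions $(1,1,0)$, $(1,0,1)$, $(0,1,1)$. These directions form a basis, so its total degree is at most $6R+12$. Hence $G_3=0$ for large $\operatorname{Re}c$. Since $k\neq0$, (2.1) gives $G_1=0$ for every odd current. For degree reasons, $G_1=0$ for even currents as well, and $G_0=0$.

Now use induction on $r\ge2$. The polar parts of $G_r$ are expressed through functions $G_{r-1}$ and $G_{r-2}$, so $G_r$ is a polynomial. It tends to zero in a fixed direction, either because some $a_i$ is even or by (2.1). Thus all $G_r$ vanish, and $\varphi=0$. ∎

**Lemma 2.3.** *$\mathcal K$ is a braided monoidal category with unit $V$, and its tensor product preserves surjections. For simple $X$, with contragredient $X'$, there is a surjection $X'\otimes X\to V$.*

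*Proof.* Tensor products in $\mathcal C$ are spanned by the coefficients of their intertwining operators, so $\boxtimes$ preserves surjections. Also $C_1(M)\subset\hat{\mathfrak g}_-M$ for every $V$-module $M$. Together with Lemma 2.2, this shows that $\mathcal K$ consists exactly of the $V$-modules lying in $\mathcal C$. If $J=V_{\bar1}$ is zero, the first assertion follows.

Suppose $J\ne0$. Then $V$ is a commutative superalgebra in $\mathcal C$, and $\mathcal K$ is its category of local modules [HKL, CKM]. This identification translates the definitions of the associativity and braiding isomorphisms. Associativity of an action means that products and iterates of vertex operators agree. Locality means that the vertex operators have no monodromy.

The multiplication $\mu:B=J\boxtimes J\to A$ is surjective because $V$ is simple. Associativity gives $\mu\boxtimes1_J=1_J\boxtimes\mu$, and hence $\mu\boxtimes1_B=1_B\boxtimes\mu$. So $Y(\mu(b),\zeta)b'=0$ for all $b\in B$ and $b'\in\ker\mu$. Choosing $\mu(b)=\mathbf 1$ gives $b'=0$. Thus $J$ is invertible.

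For $M\in\mathcal K$, the composites $J\boxtimes J\boxtimes M_i\to J\boxtimes M_{i+1}\to M_i$, $i\in\mathbb Z/2$, are isomorphisms. Hence so are both action maps $J\boxtimes M_i\to M_{i+1}$. Therefore $M\mapsto M_{\bar0}$ is an equivalence from $\mathcal K$ to the full subcategory of objects of $\mathcal C$ whose double braiding with $J$ is trivial. Its inverse is $N\mapsto V\boxtimes N$. By the hexagon axiom this subcategory is closed under $\boxtimes$, which proves the first assertion.

Finally, $V\cong V'$, so $A\cong A'$. The action of $A$ on $X_{\bar0}$ thus gives a nonzero intertwining operator $X'_{\bar0}\times X_{\bar0}\to A$. (If $J=0$, use $X$ itself.) The resulting map $X'\otimes X\to V$ is onto because $V$ is simple. ∎

**Lemma 2.4.** *For $X\in\mathcal K$ we have $\dim\operatorname{End}(X^{\otimes n})\le e^{O(n)}$.*

*Proof.* Let $N_1,N_2\in\mathcal C$, with tensor product intertwining operator $\mathcal Y$. Choose complements $P_i$ to $C_1(N_i)$ spanned by generalized eigenvectors of $\mathfrak h$ and $L_0$. A functional $\varphi$ on $N_1\boxtimes N_2$ that kills $C_1$ is determined by the numbers $\varphi(\mathcal Y(p_1,1)p_2)$ with $p_i\in P_i$. This is Nahm's argument, an induction on conformal weight using the commutator and iterate formulas; see [Mi]. So $\dim N/C_1(N)$ is submultiplicative under $\boxtimes$, and the generalized $\mathfrak h$-weights of these quotients add.

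Put $W=X^{\otimes n}$. It follows that $W/\hat{\mathfrak g}_-W$ has dimension $e^{O(n)}$ and $\mathfrak h$-weights of size $O(n)$. On this quotient $L_0=\Omega/2\kappa$, so its eigenvalues have size $O(n^2)$.

Thus $W$ is generated over $\hat{\mathfrak g}_-$ by $e^{O(n)}$ homogeneous vectors whose conformal weights have size $O(n^2)$. The degree $l$ part of $U(\hat{\mathfrak g}_-)$ has dimension $e^{O(\sqrt l)}$. So each $W_{[c]}$ containing a generator has dimension $e^{O(n)}$. An endomorphism is determined by the images of the generators, and the bound follows. ∎

*Proof of (3)⇒(1).* We first show that $V$ is projective. Let $W\to V$ be a surjection in $KL_k$. Choose an even lift $w\in W_{[0]}$ of $\mathbf 1$ for which $M=U(\hat{\mathfrak g})w$ has $\dim M_{[0]}$ minimal. The submodule $N=U(\hat{\mathfrak g})\hat{\mathfrak g}_{\ge0}w$ is finitely generated, and $M/N\cong V$.

If $N\ne0$, it has a maximal submodule $N_1$, and $M/N_1\to V$ splits by (3). Then a proper submodule of $M$ maps onto $V$. It contains a lift of $\mathbf 1$ but does not contain $w$, which contradicts minimality. So $N=0$, and $V$ is projective.

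Let $X$ be simple. By Lemma 2.3, $V$ is a summand of $X'\otimes X$. By Lemma 2.4 and Theorem EP, $X$ is rigid. Hence the functor
$$\operatorname{Hom}(X,-)\cong\operatorname{Hom}(V,-\otimes X^*)$$
preserves surjections in $\mathcal K$.

Let $M\in\mathcal K$ have socle $S$. If $M\ne S$, then $M/S$ has a simple quotient $X$. The map $M\to X$ splits, which gives a simple submodule not contained in $S$. So $M=S$. Every object of $KL_k$ is a sum of objects of $\mathcal K$, and Theorem A follows. ∎

## 3. Odd reflections in type I

From now on $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$ is of type I. We call this grading the *charge* and denote it by $z$. There is an automorphism $\omega$ of $\mathfrak g$ that preserves the form and reverses the charge. It is minus the supertranspose in type A, and conjugation by a reflection in $O(2)$ for $osp(2|2n)$.

Let $Q$ be the root lattice. For $psl(n|n)$ we take the root lattice of $gl(n|n)$ and use $Q$-graded modules. Every simple module with weights in the image of $Q$ and finite-dimensional top admits such a grading, because its top is the restriction of a simple $gl(n|n)$-module.

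**Type A.** The positive roots are $\varepsilon_i-\varepsilon_{i'}$ for $i<i'$, $\delta_{j'}-\delta_j$ for $j<j'$, and the roots $\beta_{ij}=\varepsilon_i-\delta_j$ of $\mathfrak g_1$. Order the roots of $\mathfrak g_1$ by columns:
$$\beta_{11},\dots,\beta_{m1},\ \beta_{12},\dots,\beta_{mn}.$$
For $\nu=\sum a_i\varepsilon_i-\sum b_j\delta_j\in Q$ we have $z(\nu)=\sum a_i=\sum b_j$. Put
$$x_i=a_i+m-i,\qquad y_j=b_j+n-j.$$

**Type $osp(2|2n)$.** Use the standard positive roots of $sp(2n)$. Order the roots of $\mathfrak g_1$ as
$$\varepsilon_1-\delta_1,\dots,\varepsilon_n-\delta_1,\ -\varepsilon_n-\delta_1,\dots,-\varepsilon_1-\delta_1 .$$
For $\nu=\sum a_i\varepsilon_i-b\delta_1$ we have $z(\nu)=b$. Put $x_i=a_i+n+1-i$ and $y=y_1=b-n$.

In both types, $(\nu+\rho,\beta)=\pm x_i-y_j$ for a root $\beta=\pm\varepsilon_i-\delta_j$ of $\mathfrak g_1$. Moreover
$$\Omega(\nu)=\sum x_i^2-\sum y_j^2-(\text{the same expression for }\nu=0).\tag{3.1}$$

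Let $e_\beta\in\mathfrak g_1$ and $f_\beta\in\mathfrak g_{-1}$ be root vectors. Call a pair $(s,\beta)$, with $s\in\mathbb Z$ and $\beta$ a root of $\mathfrak g_1$, a *step*. Order the steps lexicographically. The steps with a given $s$ form *round $s$*.

Each cut in this order defines a Borel subalgebra of $\hat{\mathfrak g}$ with the standard even part. Its odd part is spanned by the $e_\beta(-s)$ for steps before the cut and the $f_\beta(s)$ for steps after it. The standard Borel is the cut at the end of round $0$. Consecutive cuts differ by an odd reflection. (For this technique see [CW], and [GS1] in the affine case.)

Let $L=L(\nu)$ have finite-dimensional top, with $\nu\in Q$. At a given cut, let $v$ be its highest weight vector and $\Lambda$ the finite part of its $\rho$-shifted highest weight. The odd reflection rule at the next step $(s,\beta)$ has two cases.

- If $(\Lambda,\beta)\ne s\kappa$, the new highest weight vector is $e_\beta(-s)v\neq0$, and $\Lambda$ is unchanged. We call this a *miss*.
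- If $(\Lambda,\beta)=s\kappa$, then $e_\beta(-s)v=0$. The vector $v$ is unchanged, and $\Lambda$ becomes $\Lambda-\beta$. We call this a *hit*.

In round $s$, the *state* of $L$ is the tuple $(x;y)$ of coordinates of $\Lambda$, with $s\kappa$ added to each $y_j$. In these terms the rule is:

> At the start of each round, add $\kappa$ to every $y_j$. The step $\pm\varepsilon_i-\delta_j$ is a hit exactly when $\pm x_i=y_j$. In that case both $\pm x_i$ and $y_j$ decrease by $1$.

The process is reversible, so the state at any cut determines $\nu$. At the end of a round, dominance shows that the $x_i$ and the $y_j$ are strictly decreasing, and that $x_n>0$ for $osp(2|2n)$. If $\kappa=p/q$ in lowest terms, hits occur only in rounds divisible by $q$. Write $v_s$ for the highest weight vector at the end of round $s$.

**Lemma 3.1.** *Let $\kappa=p/q>0$, and let $L(\nu)$ be a subquotient of $V^k$. Then $\Omega(\nu)\ge2p|z|$ for every charge $z$ occurring in the top of $L(\nu)$.*

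*Proof.* Grade $V^k$ by $L_0-qz$. The only creation operators of negative degree are the odd operators $e_\beta(-s)$ with $1\le s<q$. Let $\Pi$ be their product. By the PBW theorem, all degrees in $V^k$ are at least $\deg\Pi$.

Rounds $1,\dots,q-1$ consist of misses, so $\Pi v_0\ne0$ in $L(\nu)$. Hence $\deg v_0\ge0$, which says that $\Omega(\nu)\ge2p\,z(\nu)$. Now $z(\nu)$ is the largest charge in the top. Twisting by $\omega$ treats the smallest. ∎

The next lemma transports monomial relations from $V$ to its modules. For $sl(2|1)$ such relations are the "charged singular vectors" used in [AMP, §10].

**Lemma 3.2.** *Suppose $\prod_\beta e_\beta(-1)\cdots e_\beta(-c_\beta)\,\mathbf 1=0$ in $V$, and $L(\nu)$ is a $V$-module. Then for every $s\in\mathbb Z$,*
$$\prod_\beta e_\beta(-s-1)\cdots e_\beta(-s-c_\beta)\,v_s=0 .$$

*Proof.* The modes of the $e_\beta$ anticommute, and $e_\beta(l)v_s=0$ for $l\ge-s$. On the space they generate from $v_s$ we therefore have $e_\beta(\zeta)=\zeta^s\tilde e_\beta(\zeta)$, where $\tilde e_\beta(\zeta)=\sum_{l\ge1}e_\beta(-s-l)\zeta^{l-1}$.

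The field of the given vector acts as zero. By anticommutativity, it is a nonzero multiple of
$$\prod_\beta e_\beta\,\partial e_\beta\cdots\partial^{c_\beta-1}e_\beta=\zeta^{s\sum c_\beta}\prod_\beta\tilde e_\beta\,\partial\tilde e_\beta\cdots\partial^{c_\beta-1}\tilde e_\beta .$$
Apply this to $v_s$ and take the coefficient of $\zeta^{s\sum c_\beta}$. ∎

## 4. Theorem C: necessity

Assume in this section that $KL_k$ is semisimple.

**Lemma 4.1.** *Let $E$ be a finite-dimensional non-semisimple $\mathfrak g$-module, graded by a coset of $Q$. Then $\operatorname{End}_{\mathbb C}(E)$ has a simple submodule $T$, of highest weight $\nu$, such that $L(\nu)$ is a subquotient of $V^k$ and $\Omega(\nu)/2\kappa\in\mathbb Z_{>0}$. In particular $\kappa\in\mathbb Q$.*

*Proof.* The Zhu algebra of $V^k$ is $U(\mathfrak g)$. Let $o:V^k\to\operatorname{End}(E)$ be the zero mode map, which is $\mathfrak g$-equivariant. If $o(I)=0$, Zhu's construction gives a module in $KL_k$ whose top is a non-simple indecomposable summand of $E$. This is impossible.

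So there is a least $l>0$ with $o(I_{[l]})\ne0$. Let $I'$ be the submodule generated by the components of $I$ of degree less than $l$. For $a\in\mathfrak g$ and $j\ge1$ we have $o(a(-j)v)=\pm o(v)a$. Hence $o(I'_{[l]})=0$, and $o(I_{[l]})$ is a quotient of the lowest degree part of $I/I'$. Any simple submodule $T$ of $o(I_{[l]})$ has the required properties, with $\Omega(\nu)=2\kappa l$. By (3.1), $\Omega(\nu)$ is an integer. ∎

### 4.1. The algebras $sl(m|1)$ and $osp(2|2n)$

Take the Kac module $E=\operatorname{Ind}_{\mathfrak g_0+\mathfrak g_1}^{\mathfrak g}\mathbb C$, which is indecomposable and not simple. Then $\operatorname{End}(E)\cong\operatorname{Ind}(E^*)$ is filtered by the Kac modules induced from the simple $\mathfrak g_0$-summands of the $\Lambda^j\mathfrak g_1$. The module $T$ embeds in one of them.

A nonzero submodule of a Kac module meets its lowest charge component. So $T$ contains the charge $-i$, where $i=\dim\mathfrak g_1-j$.

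For $sl(m|1)$, formula (3.1) gives $\Omega(\nu)=2ij$. For $osp(2|2n)$, the summand has highest weight $\varepsilon_1+\dots+\varepsilon_l-j\delta_1$ with $l\le\min(i,j)$, and $\Omega(\nu)=l(2n+2-l)+ij$. In both cases
$$0\le\Omega(\nu)\le2h^\vee i .$$
Lemma 4.1 now gives $\kappa=p/q>0$ and $i>0$. Lemma 3.1 gives $p\le h^\vee$.

### 4.2. Type A with $m,n\ge2$

Let $d=m-n$, of either sign, and put $e=|d|$ and $F=\mathbb C^{m|n}$. Let $P_a=\Lambda^aF$ if $d\ge0$, and $P_a=S^aF$ if $d<0$. Take
$$E=P_{e+1}\otimes F^* .$$

By Pieri's rule, the spaces of $gl(m|n)$-maps $P_e\to E$ and $E\to P_e$ are one-dimensional. They are spanned by multiplication and contraction. The composite of these maps is proportional to $d-e$ if $d\ge0$ and to $d+e$ if $d<0$, so it is zero. Thus $E$ is not semisimple when $d\ne0$. When $d=0$, the module $E=gl(n|n)$ is not semisimple either, because the identity matrix lies in $\mathfrak g E$.

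So Lemma 4.1 applies. Exchanging $m$ and $n$ if necessary, and choosing $E$ accordingly, we assume $\kappa=p/q>0$.

We have $\operatorname{End}(E)\cong(P_{e+1}\otimes F)\otimes(P_{e+1}\otimes F)^*$. Hence $T$ embeds in $S_\lambda F\otimes(S_\mu F)^*$, where $S_\lambda$ denotes a Schur functor and

- $\lambda,\mu\in\{(1^{e+2}),(2,1^e)\}$ if $d\ge0$;
- $\lambda,\mu\in\{(e+2),(e+1,1)\}$ if $d<0$.

These partitions have at most $m$ rows and at most $c\le n$ columns, where $c=2$ in the first case and $c=e+2$ in the second. So the two tensor factors are simple, with highest weights $\sum\lambda_i\varepsilon_i$ and $-\sum\mu'_j\delta_j$. Here a prime denotes the transposed partition.

The weight of a singular vector in a product of two simple modules is the highest weight of either factor plus a weight of the other. Writing $\nu=\sum a_i\varepsilon_i-\sum b_j\delta_j$, we obtain $0\le a_i\le\lambda_i$ and $0\le b_j\le\mu'_j$. Thus $a$ and $b'$ are partitions of $z=z(\nu)$ with at most $c$ columns.

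Let $\operatorname{ct}$ denote the sum of the contents (column minus row) of the boxes of a partition. For both $a$ and $b'$ it is at most $(c-1)z/2$. Formula (3.1) becomes
$$\Omega(\nu)=2\operatorname{ct}(a)+2\operatorname{ct}(b')+2dz\le2(c-1+d)z=2\big(\max(d,0)+1\big)z .$$
Since $\Omega(\nu)>0$, Lemma 3.1 gives $p\le\max(d,0)+1$. Returning to the convention $m\ge n$, this says that $-1\le p\le m-n+1$. Necessity is proved.

## 5. Theorem C: sufficiency for $osp(2|2n)$

In this section and the next, $\kappa=p/q$ lies in the range of Theorem C. By Theorem A, it suffices to derive a contradiction from a non-split sequence
$$0\to L=L(\nu)\to W\to V\to0\tag{5.1}$$
in $KL_k$. Lemma 2.1 applies to it. The next lemma holds in both types.

**Lemma 5.1.** *Let $\beta_*$ be the last root of $\mathfrak g_1$. If an even lift $w\in W$ of $\mathbf 1$ is killed by $\mathfrak g_0+\mathfrak g_1+\hat{\mathfrak g}_+$, then $\nu=-\beta_*$.*

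*Proof.* The space $\mathfrak g_{-1}w\subset L$ is nonzero because (5.1) does not split. It is killed by $\mathfrak g_1+\hat{\mathfrak g}_+$. As a $\mathfrak g_0$-module it is $\mathfrak g_{-1}$, which is simple with highest weight $-\beta_*$. ∎

Let $\mathfrak g=osp(2|2n)$ and $1\le p\le2n$. In each round, $y$ is compared in turn with $x_1,\dots,x_n,-x_n,\dots,-x_1$. For $V$, at the end of round $0$, this list is $n,\dots,1,-1,\dots,-n$, and $y=-n$.

If $p\ne n$, the next hit of $V$ occurs in round $q$, at the position $\iota<2n$ of the entry $p-n$. If $p=n$, it occurs at the first step of round $2q$. This hit gives a monomial relation in $V$. Lemma 3.2 then imposes the following conditions on $L$.

**(a)** If $p\ne n$, each round divisible by $q$ has a hit among its first $\iota$ steps.

**(b)** If $p=n$ and round $Nq$ has no hit, then the first step of round $(N+1)q$ is a hit.

Let $(x;y)$ be the state of $L$ at the end of round $0$. If that round had no hit, then $p=n$ and $y+n=x_1\ge n$. So $0\le y<x_1$, and (3.1) gives $\Omega(\nu)>0$. This contradicts Lemma 2.1.

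Hence round $0$ has a hit, so $|y|=x_i$ for some $i$, and
$$\Omega(\nu)=\sum_{l\ne i}x_l^2-\sum_{l=1}^{n-1}l^2\ge0 .$$
Equality must hold, so $x=(|y|,n-1,\dots,1)$ with $|y|\ge n$. The value $y=-n$ would give $\nu=0$.

If $y<-n$, all charges in the top of $L$ are negative. If $y\ge n$, then $z(v_0)\ge2n$, and round $0$ has at most $2n-1$ misses. So the lowest charge $z(v_{-1})$ of the top is positive.

Twisting by $\omega$ if necessary, we may assume that all these charges are negative. Lemma 5.1 then applies to the lift of $\mathbf 1$ of charge $0$ in $W_{[0]}$. It gives
$$x=(n+1,n-1,\dots,1),\qquad y=-n-1 .$$

If $p\ne n$, then $y=p-n-1$ in round $q$, whereas the first $\iota$ entries of the list are at least $p-n$. This contradicts (a).

If $p=n$, round $q$ starts with $y=-1$ and ends with $x=(n+1,n,\dots,2)$ and $y=-n$. Round $2q$ has $y=0$ and no hit. Round $3q$ starts with $y=n\ne x_1$. This contradicts (b). ∎

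## 6. Theorem C: sufficiency in type A

Put
$$r=m-n-p,\qquad u=n+p,\qquad\text{so that } r+u=m .$$
In the case $p=h^\vee+1$ we first exchange $m$ and $n$, which replaces $p$ by $-p$. Every level of Theorem C then has $r\ge0$ and $u\ge1$, and falls under one of two cases:

**(I)** $p>0$;

**(II)** $p<0$, and either $r=1$ or $p=-1$.

### 6.1. The states of a simple $V$-module

Write $X=\{x_i\}$ and $Y=\{y_j\}$. Intervals of indices or of coordinates are intervals of integers. Number the columns of the rounds divisible by $q$ consecutively by $\tau\in\mathbb Z$, so that column $\tau$ involves $y_j$ with $j\equiv\tau\pmod n$.

By the rule of Section 3, the hits in column $\tau$ form an interval of indices $[A_\tau,B_\tau]$, whose length we call $\ell_\tau$. Before the column, the corresponding $x_i$ form the maximal run of consecutive integers in $X$ going down from $y_j$. Each of them decreases by $1$, and $y_j$ decreases by $\ell_\tau$. After the column, they form the maximal run in $X$ going up from $y_j=x_{B_\tau}$. In particular the $x_i$ remain strictly decreasing.

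The first hit of $V$ after round $0$ is at the step $(q,\beta_{r+1,1})$, where $y_1=u-1=x_{r+1}$. So the hypothesis of Lemma 3.2 holds with $c_\beta=q$ for $\beta_{11},\dots,\beta_{r+1,1}$ and $c_\beta=q-1$ for all other roots. By the symmetry $S_m\times S_n$, the same is true for any $r+1$ roots in a single column. Thus no column $\tau$ can contain $r+1$ misses. Every simple module in $KL_k$ with highest weight in $Q$ therefore satisfies
$$\ell_\tau\ge u\quad\text{for all }\tau\in\mathbb Z.\tag{6.1}$$

**Lemma 6.1.** *For every such module the following hold.*

1. *$[A_\tau,B_\tau]=[1,u]$ for $\tau\ll0$, and $[A_\tau,B_\tau]=[r+1,m]$ for $\tau\gg0$.*
2. *$\sum_\tau(\ell_\tau-u)=nr$.*
3. *If $p>0$, then $Y\subset X$ at the end of round $0$.*

*Proof.* (1) Just before column $\tau$ we have $x_m\le y_j\le x_1$. Between then and the start of column $\tau+n$, the number $y_j$ decreases by $\ell_\tau-p\ge n$, while each $x_i$ decreases by at most $n$.

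So, along each residue class of $\tau$, the non-negative integer $y_j-x_m$ is non-increasing. It is constant for $\tau\gg0$, which forces $\ell_\tau=u$ and $B_\tau=m$. Likewise the non-negative integer $x_1-y_j$ is non-decreasing. It is constant for $\tau\ll0$, which forces $\ell_\tau=u$ and $A_\tau=1$.

(2) We prove by induction that
$$A_\tau=B_{\tau-n}-u+1,\qquad B_\tau\ge B_{\tau-1}.$$
Both statements hold for $\tau\ll0$. Assume them for all columns before $\tau$, and put $b=B_{\tau-n}$. For $\tau-n\le\sigma<\tau$ they give $[b-u+1,b]\subset[A_\sigma,B_\sigma]$. So the entries $x_{b-u+1},\dots,x_b$ are consecutive integers, and each of these columns lowers them together.

Just after column $\tau-n$ we have $y_j=x_b$. Just before column $\tau$ we therefore have $y_j=x_b+p+n-1=x_{b-u+1}$. Hence $A_\tau=b-u+1$. This index lies in $[A_{\tau-1},B_{\tau-1}]$, whose entries are still consecutive, so $B_\tau\ge B_{\tau-1}$. This completes the induction.

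It follows that $\ell_\tau-u=B_\tau-B_{\tau-n}$. By (1), the sum telescopes to $n(m-u)=nr$.

(3) In the same notation, at the start of the round containing column $\tau$ we have $y_j=x_b+p+n-j$. For $p>0$ this is one of $x_{b-u+1},\dots,x_b$. So $Y\subset X$ at the start of the round. Hits preserve the signed multiset $X-Y$, so the inclusion holds at its end too. ∎

By part (1), at the end of round $Nq$ with $N\gg0$ the state has the form
$$\{x_{r+1},\dots,x_m\}=[c,c+u-1],\qquad Y=[c,c+n-1].\tag{6.2}$$
Here $x_1,\dots,x_r$ do not depend on $N$, and $c\to-\infty$ as $N\to\infty$. Also, since $\nu\in Q$, the number $\sum x_i-\sum y_j$ is the same for $L$ and $V$ at every cut.

### 6.2. Case (I)

Consider the state of $L$ at the end of round $0$. By Lemma 6.1(3), $X\setminus Y$ consists of $m-n$ distinct integers. Their sum equals that of $[n,m-1]$. Among sets of distinct integers of given size and sum, an interval uniquely minimizes the sum of squares. By (3.1), $\Omega(\nu)\ge0$. Lemma 2.1 forces equality, so $X=Y\sqcup[n,m-1]$.

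Throughout round $0$, then, $X$ has exactly $n$ elements outside $[n,m-1]$. After column $j$, the entry $y_j$ begins an upward run in $X$ of length at least $u>n$. This run must meet $[n,m-1]$. Since the final $y_j$ is not in $[n,m-1]$, we get $y_j<n$ for every $j$.

For $j=n$ we also get $[y_n,n-1]\subset Y$. Hence $Y=[0,n-1]$ and $\nu=0$, a contradiction.

### 6.3. Case (II)

If $m=n$, then $r=1$. In this case (6.2) and the value of $\sum x_i-\sum y_j$ determine the state up to a common translation of all coordinates. So $\nu$ is a multiple of $\sum\varepsilon_i-\sum\delta_j$, which vanishes on $\mathfrak h$. This contradicts Lemma 2.1.

From now on $m\ne n$. Note that $1\le u<n$.

For real $t$, grade $\hat{\mathfrak g}$ and the modules in (5.1) by $L_0-tz$. Modulo the centre, the degree zero subalgebra $\hat{\mathfrak g}^t$ is $\mathfrak g_0$ if $t\notin\mathbb Z$. If $t\in\mathbb Z$, it is $\mathfrak g_1(-t)+\mathfrak g_0+\mathfrak g_{-1}(t)\cong\mathfrak g$.

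Let $M$ be $L$ or $V$. For $s\le t\le s+1$, the vector $v_s$ is killed by all modes of negative degree. So it lies in the lowest degree part $M^t$, which is a simple $\hat{\mathfrak g}^t$-module. Put
$$\psi(t)=\deg L^t-\deg V^t .$$
This function is continuous. For $s\le t\le s+1$ it is linear with slope $-\Delta_s$, where $\Delta_s=z(v_s^L)-z(v_s^V)$.

**Step 1: $\psi(t)\ne0$ for $t>0$.**

Suppose $\psi(t)=0$. Then the sequence of lowest degree parts $0\to L^t\to W^t\to V^t\to0$ does not split over $\hat{\mathfrak g}^t$. Indeed, a complement to $L^t$ would generate a complement to $L$. Since $\mathfrak g_0$ acts semisimply on $W$, the number $t$ is an integer, and $L^t$ and $V^t$ have the same central character.

The $\rho$-shifted highest weights of these two $\mathfrak g$-modules are the states at the end of round $t$. Recall that two $gl(m|n)$-weights have the same central character exactly when their signed multisets $X-Y$ agree [CW, Chapter 2]. As $\sum x_i-\sum y_j$ is the same for both states, they have the same $X-Y$. We show that the states coincide, which contradicts $\nu\ne0$.

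If $q\nmid t$, this is clear because $X\cap Y=\emptyset$. So let $t=Nq$ with $N\ge1$, and put $c_0=-Nn$. Applying the rule directly, the state of $V$ is
$$X=[u,m-1]\cup[c_0,c_0+u-1],\qquad Y=[c_0,c_0+n-1].$$
Put $K=[c_0+u,c_0+n-1]$, a nonempty set of negative integers. The state of $L$ is then $X=[u,m-1]\sqcup C$ and $Y=K\sqcup C$, for some set $C$ of size $u$.

By (6.1), $y_n=\min Y$ begins an upward run in $X$ of length at least $u$. This run avoids $K$, so it lies below $K$. Hence $C=[c,c+u-1]$ with $c\le c_0$.

Now undo the last $u$ columns. Each moves this block of $X$ up by one. The block never joins $[u,m-1]$, because $c+2u-1\le u-2$. We reach $X=[u,m-1]\cup[c+u,c+2u-1]$. Here $y_{n-u}=c_0+u<0$ must begin an upward run of length at least $u$. So $c=c_0$, and the states coincide.

**Step 2: $\psi(t)<0$ for all $t\ne0$.**

Suppose $\psi(1/2)>0$. Then the lowest degree part of $W$ for $t=1/2$ is spanned by a lift of $\mathbf 1$. Lemma 5.1 gives $\nu=-\beta_{mn}$, that is,
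$$X=[1,m-1]\cup\{-1\},\qquad Y=[1,n-1]\cup\{-1\}.$$
The first column of round $q$ then starts with $y_1=u-1$ and has only $u-1$ hits. This contradicts (6.1).

By Step 1 and continuity, $\psi(t)<0$ for all $t>0$. Twisting (5.1) by $\omega$ replaces $\psi(t)$ by $\psi(-t)$, so the same holds for $t<0$.

**Step 3: comparing the states for large $N$.**

Each miss raises the charge of the highest weight vector by one. By Lemma 6.1(1) and (2), applied to both $L$ and $V$, the number $\Delta_s$ takes one and the same value for $s\gg0$ and for $s\ll0$. Since $\psi$ is negative near both $+\infty$ and $-\infty$, this value is $0$. Thus $\psi(t)=-D$ for $t\gg0$, where $D>0$ is a constant.

Now $\Delta_s$ is the difference between the values of $\sum y_j$ for $L$ and for $V$. So the two states (6.2) have the same $c$, and hence the same sum $x_1+\dots+x_r$. If $r=1$, the states coincide, which is a contradiction.

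**Step 4: the case $p=-1$.**

It remains to show that $x_1,\dots,x_r$ agree individually when $\kappa=-1/q$. We use a sum formula, derived by Jantzen's method [J].

Let $\mathfrak n=\mathfrak g_1+\hat{\mathfrak g}_+$, and let $\mathfrak l$ be the sum of $\mathfrak g_0$ and the affine Cartan subalgebra. For a $\mathfrak g_0$-dominant integral affine weight $\lambda$ of level $k$, let $M(\lambda)$ be induced from the simple $(\mathfrak l+\mathfrak n)$-module of highest weight $\lambda$.

Let $\chi(\mu)$ be the alternating sum of the Verma characters of highest weights $w\cdot\mu$, with $w$ in the Weyl group of $\mathfrak g_0$. Then $\chi(\mu)$ is $0$ or $\pm\operatorname{ch}M(\mu')$, where $\mu'$ is obtained by sorting the $x$-coordinates and the $y$-coordinates of $\mu$. The Jantzen filtration of $M(\lambda)$ satisfies
$$\sum_{i\ge1}\operatorname{ch}M(\lambda)^i=\sum_{(\alpha,l)}(-1)^{(l-1)|\alpha|}\,\chi(\lambda-l\alpha).\tag{6.3}$$
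Here $M(\lambda)^1$ is the maximal submodule and $|\alpha|$ is the parity of $\alpha$. The sum runs over the real roots $\alpha$ of $\mathfrak n$ and the integers $l\ge1$ with
$$2(\lambda+\hat\rho,\alpha)=l(\alpha,\alpha).\tag{6.4}$$

To derive (6.3), start from the Kac–Kazhdan formula (see [GK1] for superalgebras). Up to a nonzero constant, the Shapovalov determinant of a Verma module in weight $\lambda-\eta$ is
$$\prod_{\alpha>0}\prod_{l\ge1}\big(2(\lambda+\hat\rho,\alpha)-l(\alpha,\alpha)\big)^{(-1)^{(l-1)|\alpha|}\operatorname{mult}(\alpha)\,\mathcal P(\eta-l\alpha)},$$
where $\mathcal P$ is the Kostant partition function.

On a module induced from an $\mathfrak l$-module $E$, the contravariant form is that of $E$ composed with a matrix $S$ whose entries lie in $U(\mathfrak l)$ and do not depend on $E$. On each weight space, $\det S$ is multiplicative in short exact sequences of modules $E$. If $E$ is a Verma module, $\det S$ is the product of the above factors for the roots of $\mathfrak n$. Weyl's character formula then expresses $\det S$ for finite-dimensional $E$ as an alternating product.

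Now deform $\lambda$ in a direction orthogonal to the roots of $\mathfrak g_0$ and to no root of $\mathfrak n$. Taking orders of vanishing gives (6.3). Imaginary roots do not contribute, because $\kappa\ne0$.

We return to (5.1). Take $s=Nq$ with $N\gg0$. Apply the spectral flow automorphism that carries the Borel at the end of round $s$ to the standard one. Then $L$ and $V$ acquire highest weights $\lambda$ and $\mu$ whose coordinates are the two states (6.2).

The contravariant dual of $W$ is non-split, with quotient $L$ and submodule $V$. Since $\psi(s+\frac12)=-D<0$, it is a quotient of $M(\lambda)$. So the simple module of highest weight $\mu$ occurs in $M(\lambda)$, at depth $D$ for the grading $L_0-\frac12z$.

Iterating (6.3), we pass from $\lambda$ to $\mu$ by a chain of moves. Each move subtracts some $l\alpha$ and sorts the coordinates, and it comes from a term that survives cancellation in (6.3). Every root of $\mathfrak n$ has depth at least $\frac12$, so the integers $l$ in the chain sum to at most $2D$. All coordinates therefore stay within $2D$ of those of $\lambda$.

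The number $D$ does not depend on $N$, while $c\to-\infty$. So for large $N$, along the whole chain, $x_1,\dots,x_r$ exceed all other coordinates by an arbitrarily large amount. Write $\alpha=\gamma+s'\delta$, where $\delta$ is the imaginary root and $0\le s'\le D+\frac12$. There are three possibilities.

- The root $\gamma$ involves exactly one of $\varepsilon_1,\dots,\varepsilon_r$. Then the left side of (6.4) is large in absolute value and the right side is bounded. So this does not occur.
- We have $\gamma=\varepsilon_i-\varepsilon_{i'}$ with $i,i'\le r$. Put $a=x_i-x_{i'}$. Since $\kappa=-1/q$, equation (6.4) says that $s'=q(a-l)$, with $1\le l\le a-1$. For the current weight $\lambda'$ of the chain, the corresponding term is $\chi(\lambda'-l\gamma-ql(a-l)\delta)$. The reflection in $\gamma$ shows that this changes sign under $l\mapsto a-l$. So these terms cancel.
- The root $\gamma$ involves none of $\varepsilon_1,\dots,\varepsilon_r$. Then the move leaves $x_1,\dots,x_r$ unchanged.

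Hence $\lambda$ and $\mu$ have the same $x_1,\dots,x_r$. By Step 3 their other coordinates agree too, so $\nu=0$. This contradiction completes the proof of Theorem C. ∎
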